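# A short proof that Planar Contraction is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golovach, van 't Hof and Paulusma proved that, for fixed $k$ and $\varepsilon>0$, one can decide in time $O(n^{2+\varepsilon})$ whether a graph can be made planar by at most $k$ edge contractions. We give a short proof, with running time $O(n^2)$. It uses no grid theorem, no walls and no algorithm for vertex planarization. The algorithm undoes the contraction of a spanning tree one edge at a time. In each round, one breadth-first search in a plane graph reduces the problem to bounded treewidth.

## 1. Introduction

*Planar Contraction* asks whether a given simple graph on $n$ vertices can be made planar by at most $k$ edge contractions. We prove the following.

**Theorem.** *For every fixed $k$, Planar Contraction can be solved in time $O(n^2)$. If the answer is yes, the edges to contract are found within the same time.*

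### Previous proofs

Golovach, van 't Hof and Paulusma [1] obtained time $O(n^{2+\varepsilon})$. They first run a vertex planarization algorithm to find at most $k$ vertices whose deletion leaves a planar graph. If its treewidth is large, they find a large wall in it, using the planar grid theorem and an approximation algorithm for grid minors. By packing $K_5$ minors, they either reject or find a subwall whose interior has no deleted vertex as a neighbour. A re-embedding argument shows that a central edge of this subwall can be contracted. When the treewidth is small, they apply Courcelle's theorem.

Independently, Abello, Klavík, Kratochvíl and Vyskočil [2] obtained time $O(n^2)$, also for some restricted variants. They use the algorithmic excluded grid theorem for general graphs. They then prove that a large hexagonal grid in a yes-instance has a flat subgrid, whose centre can be contracted. They too finish with Courcelle's theorem.

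The best bound I know is $2^{O(k^9)}n^2$, due to Morelle, Sau and Thilikos [3]. It is a case of a much more general theorem, proved with flat walls.

### What is new

The contribution is the proof. The quadratic bound was known, and I do not improve the dependence on $k$.

The proofs above have to find a large flat region in a nonplanar graph. Here that step disappears. Yes-instances are closed under contraction, so we may assume that we know a set $A$ of at most $k+1$ edges with $G/A$ planar. A deleted vertex can have neighbours all over a drawing, but a contracted edge sits at a single point of it. We draw $G/A$ and contract, all at once, every edge far from these points. The resulting graph has bounded treewidth (Lemma 2), and its solutions are solutions of $G$ (Lemma 3). The only re-embedding needed is the replacement of one disc by another (Lemma 1).

The general techniques are known:

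- Iterative compression is due to Reed, Smith and Vetta [4]. Marx and Schlotter [5] used it for vertex planarization.
- Layering a plane graph goes back to Baker [6]. Layers are used to discard irrelevant parts of a graph in [7, 8, 9], and [7] also exploits the planarity of a contraction of the input.
- Lemma 1 is a consequence of the classical planarity criterion by bridges of a cycle [10], which is applied to vertex planarization in [7, 8]. I prove the lemma directly.
- The logical formula in Section 5 is the one used in [2].

## 2. Conventions and standard tools

For $F\subseteq E(G)$, let $V(F)$ be the set of ends of edges in $F$. The graph $G/F$ has one vertex for each component of $(V(G),F)$, and its edge set is $E(G)\setminus F$. Thus we keep loops and parallel edges, and cycles may have length one or two. This does not affect planarity. "Linear time" means linear in the number of vertices plus edges, with $k$ fixed.

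Call $F$ *planarizing* if $G/F$ is planar, and a *solution* if in addition $|F|\le k$. The problem asks whether $G$ has a solution. Contraction preserves planarity, so every superset of a planarizing set is planarizing. In particular:

$$\text{if } F \text{ is a solution of } G \text{ and } Y\subseteq E(G), \text{ then } F\setminus Y \text{ is a solution of } G/Y. \tag{1}$$

A cycle $C$ of $G$ *separates* two vertices, or two edges, if they lie in different components of $G-V(C)$.

Besides elementary plane topology, we use four textbook results.

- **(T1)** A graph is planar if and only if it has neither $K_5$ nor $K_{3,3}$ as a minor (Wagner's theorem).
- **(T2)** An embedding of a planar graph can be computed in linear time [11].
- **(T3)** A connected planar graph of radius $\rho$ has treewidth at most $3\rho+1$ [12].
- **(T4)** Fix $w$ and a monadic second-order formula $\varphi(F)$, in which quantification over vertex sets and edge sets is allowed. Given a graph of treewidth at most $w$, one can in linear time find an edge set $F$ satisfying $\varphi$, or report that none exists. This is the search version of Courcelle's theorem [13, 14].

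## 3. Two edges separated by a cycle

**Lemma 1.** *Suppose that a cycle $C$ of a graph $H$ separates edges $a$ and $b$. If $H/a$ and $H/b$ are planar, then $H$ is planar.*

*Proof.* Let $X$ be the component of $H-V(C)$ containing $a$. Let $N$ be the set of vertices of $C$ with a neighbour in $X$.

The subgraph induced by $V(X)\cup V(C)$ contains no end of $b$, so it is a subgraph of $H/b$. Draw it on the sphere. Since $X$ is connected, $X$ and its edges to $N$ lie in one of the two closed discs bounded by $C$. Call this disc $\Delta_1$.

Next, in $H$, replace $X$ by a single vertex $x$ with one edge to each vertex of $N$. The result is a minor of $H/a$, so it too can be drawn on the sphere. The star at $x$ lies on one side of $C$. Hence its edges leave $x$ in the cyclic order in which $N$ occurs on $C$. Thicken this star slightly, tapering to a point at each leaf. This gives a closed disc $\Delta_2$ that meets the drawing of $H-V(X)$ exactly in $N$.

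The vertices of $N$ lie on the boundaries of $\Delta_1$ and $\Delta_2$ in the same cyclic order, up to reversal. So there is a homeomorphism $\Delta_1\to\Delta_2$ that matches the two copies of each vertex of $N$. Erase the star, and use this homeomorphism to copy $X$ and its edges to $N$ into $\Delta_2$. This draws $H$ without crossings. ∎

## 4. Reducing the treewidth

Throughout this section, $G$ is connected and $A$ is a planarizing set with $1\le |A|\le k+1$.

Fix a plane drawing of $P=G/A$. Let $T$ be the image of $V(A)$ in $P$. Then
$$1\le |T|\le k+1 \qquad\text{and}\qquad P-T=G-V(A).$$

The *depth* $d(v)$ of a vertex of $P$ is the least number of steps needed to reach $v$ from $T$, where a step moves between two vertices on a common face. Vertices on a common face, and in particular adjacent vertices, differ in depth by at most one. Give each vertex of $G$ the depth of its image in $P$, so that the vertices of $V(A)$ have depth $0$. Put
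$$r=2k+2,\qquad B=\{e\in E(G): \text{both ends of } e \text{ have depth at least } r\}.$$
We can compute $B$ in linear time, using (T2) and a breadth-first search from $T$ in the vertex–face incidence graph of $P$.

**Lemma 2.**

*(a) If $u,v\in V(G)$ and $i$ is an integer with $d(u)<i<d(v)$, then $u$ and $v$ are separated by a cycle of $G$ whose vertices all have depth $i$.*

*(b) The treewidth of $G/B$ is at most $(k+1)(12r+11)$.*

*Proof.* (a) We work in $P$, writing $u,v$ also for their images. Call a face *shallow* if it has a vertex of depth less than $i$, and *deep* otherwise. Vertices on shallow faces have depth at most $i$, and vertices on deep faces have depth at least $i$. So all faces at $u$ are shallow and all faces at $v$ are deep.

Let $D$ be the set of edges with a shallow face on one side and a deep face on the other. All their ends have depth exactly $i$. Going once around a vertex, we switch between shallow and deep an even number of times. So every vertex has even degree in $D$, and $D$ is an edge-disjoint union of cycles.

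A curve in general position from $u$ to $v$ starts in a shallow face and ends in a deep one, so it crosses $D$ an odd number of times. It therefore crosses one of these cycles, $C$, an odd number of times. Thus $u$ and $v$ lie on opposite sides of $C$.

Since $i\ge1$, the cycle $C$ lies in $P-T=G-V(A)$. Every $u$–$v$ path of $G$ maps to a $u$–$v$ walk of $P$, and so contains a vertex of $C$.

(b) Obtain $Q$ from $P$ by placing a new vertex in each face and joining it to the vertices of that face. Then $Q/B$ is connected and planar.

Every vertex of $Q/B$ is within distance $2r+1$ of $T$. Indeed, a vertex of depth at most $r$ is within distance $2r$ of $T$ already in $Q$. From a deeper vertex, follow a path of $P$ towards $T$ until it first reaches depth $r$. All edges traversed belong to $B$, so in $Q/B$ the vertex is identified with one of depth $r$. Finally, each new vertex has a neighbour in $P$.

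Thus $Q/B$ is covered by at most $k+1$ balls of radius $2r+1$. A shortest path has at most $4r+3$ vertices in each ball, so the radius of $Q/B$ is less than $(k+1)(4r+3)$. By (T3), its treewidth is at most $3(k+1)(4r+3)$.

Deleting $V(A)$ from $G/B$ leaves $(P-T)/B$, which is a subgraph of $Q/B$. Adding these at most $2(k+1)$ vertices to every bag of a tree decomposition gives the stated bound. ∎

**Lemma 3.** *Every solution $F$ of $G/B$ is a solution of $G$.*

*Proof.* Suppose that $G/F$ is not planar. Choose an inclusion-maximal set $M$ such that
$$F\subseteq M\subseteq F\cup A\cup B \qquad\text{and}\qquad H=G/M \text{ is not planar}.$$
Both $A$ and $F\cup B$ are planarizing, so $M$ contains neither of them. Pick $a\in A\setminus M$ and $b\in B\setminus M$. By maximality, $H/a$ and $H/b$ are planar.

Since $|V(F)|\le 2k$, there is an $i\in\{1,\dots,2k+1\}$ such that no vertex of $V(F)$ has depth $i$. The ends of edges in $A$ have depth $0$, and the ends of edges in $B$ have depth at least $2k+2$. So no edge of $F\cup A\cup B$ has an end of depth $i$.

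Apply Lemma 2(a) to an end of $a$ and an end of $b$. It gives a cycle $C$ at depth $i$ that separates $a$ and $b$ in $G$. No edge of $M$ has an end on $C$, so contracting $M$ only shrinks the individual components of $G-V(C)$. Hence $C$ is a cycle of $H$ that separates $a$ and $b$. By Lemma 1, $H$ is planar, a contradiction. ∎

## 5. Proof of the theorem

**Compression step.** Suppose we are given a connected graph $G$ and a planarizing set $A$ with $1\le|A|\le k+1$. We show how to find a solution of $G$, or conclude that there is none, in linear time.

The property "$F$ is a solution" is expressible in monadic second-order logic. The condition $|F|\le k$ is first-order. By (T1), it remains to express that $G/F$ has a minor $K$, for $K\in\{K_5,K_{3,3}\}$. Taking preimages of branch sets, this holds exactly when $G$ has pairwise disjoint nonempty vertex sets $Z_p$, for $p\in V(K)$, such that

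- each $Z_p$ induces a connected subgraph;
- no edge of $F$ has exactly one end in any $Z_p$;
- for each $pq\in E(K)$, some edge joins $Z_p$ to $Z_q$.

These are all monadic second-order conditions.

Compute $B$ and $G/B$ as in Section 4. By Lemma 2(b) and (T4), we can find a solution of $G/B$, or conclude that there is none, in linear time. A solution of $G/B$ is a solution of $G$ by Lemma 3. If $G/B$ has no solution, then $G$ has none by (1).

**The algorithm.** Let $G$ be the simple input graph. If it has a solution $F$, then $G-V(F)$ is planar and $|V(F)|\le2k$, so $G$ has at most $(2k+3)n$ edges. We reject if it has more.

The minimum size of a planarizing set is additive over components. We can treat each component with each of the budgets $0,\dots,k$ and add the minima. So we may assume that $G$ is connected.

Let $e_1,\dots,e_{n-1}$ be the edges of a spanning tree, and put $G_j=G/\{e_1,\dots,e_j\}$. Then $G_0=G$. The graph $G_{n-1}$ has one vertex, so $F_{n-1}=\emptyset$ is a solution of it.

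For $j=n-1,\dots,1$, suppose we have a solution $F_j$ of $G_j=G_{j-1}/e_j$. Then $A=F_j\cup\{e_j\}$ is a planarizing set of $G_{j-1}$ with $1\le |A|\le k+1$. Apply the compression step to $G_{j-1}$ and $A$. If it finds a solution, call it $F_{j-1}$ and continue. Otherwise $G_{j-1}$ has no solution, so $G$ has none by (1), and we reject. If we never reject, we output the solution $F_0$ of $G$.

There are at most $n-1$ rounds. Each works on a graph with $O(n)$ vertices and edges and takes $O(n)$ time. The total time is $O(n^2)$. ∎

The algorithm in (T4) can be constructed from $w$ and $\varphi$. So the proof gives a single algorithm with running time $f(k)\,n^2$ for a computable function $f$. In particular, it proves the main theorem of [1] for every $k$ and every $\varepsilon>0$.
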